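\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}
\begin{center}
{\Large\bf Interacting holographic dark energy models:\\[2mm]
A stable and causal action for a general interaction}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
\end{center}

\begin{abstract}
Holographic Ricci dark energy (RDE) is known to avoid the phantom regime for $\beta\geq1/2$, with or without interaction. As a perfect fluid, however, it is unstable in this range except in special cases. We construct covariant actions, in which the dark sector is an elastic medium, for the density $\rho_d=3(\alpha H^2+\beta\dot H)$ with an arbitrary interaction $Q$ and any spatial curvature. Such an action can be made free of ghosts, gradient instabilities and superluminal modes for every interaction with $-H\rho_m\leq Q<4H\rho_m$ if and only if $\alpha\geq1$. For RDE this is $\beta\geq1/2$. For $0\leq Q<3H\rho_m$ and non-positive pressure the sound speed can be arbitrarily small, and in flat space the linear perturbations obey bounds that are uniform in the wavelength. For $Q=H(m\rho_m+n\rho_d)$ the exact condition is $(3-m+n)\alpha\geq3-m$, which admits RDE models that cross the phantom divide with no instability. For non-interacting RDE a two-term action gives $\rho_d=\beta R/2$ together with conserved matter on every solution, however inhomogeneous.
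\end{abstract}

\vspace{0.3cm}\noindent Key Words: Holographic Ricci dark energy, Phantom barrier, Stability, Relativistic elasticity, Varying $\Lambda$

\section{Introduction}
The accelerated expansion of the Universe \cite{accln} is usually ascribed to a dark energy of negative pressure. Neither this component nor the dark matter has been identified, and an exchange of energy between them remains possible. Since the form of the exchange is unknown, the most useful statements about such models are those that do not depend on it.

The holographic proposal ties the dark energy density to an infrared cutoff length $L$ through $\rho_d\propto L^{-2}$ \cite{cohen}. The future event horizon gives acceleration \cite{li} but is not a local quantity. Gao et al.\ \cite{gao} used the Ricci scalar instead, and Granda and Oliveros \cite{granda} proposed $\rho_d=3(\alpha H^2+\beta\dot H)$, which contains the Ricci dark energy (RDE) for $\alpha=2\beta$. Som and Sil \cite{somsil} studied this density in flat space with the interaction $Q=H(m\rho_m+n\rho_d)$. They concluded that RDE stays out of the phantom regime for $\beta\geq1/2$, whether or not the interaction is present, and that $\alpha=1$, $\beta=2/3$ gives a varying $\Lambda$. The homogeneous dynamics is by now well understood. Chimento and collaborators reduced it to a single `source equation' \cite{chimento}, and Bouhmadi-L\'opez et al.\ \cite{bouhmadi} found which linear interactions remove the big rip of RDE.

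Avoiding the phantom regime does not make a model stable. Holographic fluids commonly have a negative squared sound speed \cite{myung}, and this continues to be reported for Ricci-type densities \cite{gore}. Perturbations of RDE were studied in \cite{feng,delcampo,herrera}. Treating the dark energy as an adiabatic perfect fluid, del Campo et al.\ \cite{delcampo} found just one non-interacting configuration free of instabilities, which corresponds to $\beta=1/2$. Herrera et al.\ \cite{herrera} included an interaction, traced the instabilities to the phantom crossing, and removed them by imposing special relations among the parameters. Actions have been proposed for the event horizon cutoff \cite{lin}, and scalar fields have been reconstructed to match a given RDE background \cite{zhang}. We know of no stable action for the Ricci or Granda--Oliveros cutoff that maintains the holographic relation and a prescribed interaction beyond the background.

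The tool we use is relativistic elasticity \cite{carter}. Bucher and Spergel \cite{bucher} showed that rigidity can stabilize a medium of negative pressure, and the idea was developed for dark energy by Battye and Moss \cite{battye} and for inflation by Endlich et al.\ \cite{endlich}. The closest work to ours in method is that of Beltr\'an Jim\'enez et al.\ \cite{beltran}, who describe the whole dark sector as one solid with a Chaplygin-like background. We also rely on the fact that gravity senses only the total dark energy-momentum tensor \cite{kunz}. These ideas, and the wave speeds of a solid, are taken from the works cited.

What we add is the realization of interacting holographic models by such media, the exact conditions under which it is stable and causal, and bounds on the perturbations at all wavelengths. Section 2 treats an arbitrary local cutoff and an arbitrary interaction. Section 3 shows that for the Granda--Oliveros density the condition for stability irrespective of the interaction is $\alpha\geq1$, and then takes up the Ricci and varying $\Lambda$ cases.

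\section{The Interacting Model and its Action}
We set $8\pi G$ and the speed of light to unity and use the signature $(-+++)$. Let $\rho=\rho_m+\rho_d$ be the total density of pressureless matter and dark energy, and let $p=w_d\rho_d$ be the pressure. In Robertson-Walker spacetime
\be\label{feq}
\rho=3\Big(H^2+\frac{k}{a^2}\Big),\qquad h\equiv\rho+p=-2\Big(\dot H-\frac{k}{a^2}\Big),
\ee
\be\label{cons}
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_d+3H(\rho_d+p)=-Q .
\ee
We take $H>0$. A model is specified by two smooth functions,
\be\label{model}
\rho_d=f(\rho,h),\qquad Q=3H\,\Pi(\rho_m,\rho_d).
\ee
In flat space this covers every cutoff built from $H$ and $\dot H$, and every interaction built from $H$, $\rho_m$ and $\rho_d$. Put $\nu=a^{-3}$ and $D=\nu\,\partial/\partial\nu$, and write $\rho=U(\nu)$. Equations (\ref{cons}) become
\be\label{source}
h=DU,\qquad D\rho_m=\rho_m-\Pi,\qquad\mbox{where}\quad\rho_m=U-f(U,DU).
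\ee
This is the source equation of \cite{chimento} for a general $f$. It does not contain $k$. We call a smooth solution $U>0$ a \emph{history} of the model. Its adiabatic sound speed is given by
\be
c_a^2=\frac{\dot p}{\dot\rho}=\frac{Dp}{h}=\frac{Dh}{h}-1 .
\ee

To build an action, let three scalar fields $\phi^I$ label the elements of a medium. They take values in a three-space with a metric $\hat g_{IJ}$ of constant curvature $k$. Define
\be
B^I{}_J=g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^L\hat g_{LJ},\qquad
\nu=\sqrt{\det B},\qquad
\sigma=\tfrac12\big(\nu^{-2/3}\,{\rm tr}B-3\big).
\ee
The four-velocity is fixed by $u^\mu\partial_\mu\phi^I=0$. The number density $\nu$ obeys $\dot\nu=-\Theta\nu$ identically, where $\Theta=\nabla_\mu u^\mu$ and the dot is the derivative along $u^\mu$. If we write $B=\nu^{2/3}\exp(2e)$, with $e$ the traceless shear strain, then $\sigma={\rm tr}\,e^2+O(e^3)$. A \emph{realization} of the history $U$ is an action
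\be\label{action}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\rho(\nu,\sigma)\Big],\qquad \rho(\nu,0)=U(\nu).
\ee
The integration constants of (\ref{source}) enter it as parameters, just as $\Lambda$ enters the action of the standard model. The rigidity $\mu(\nu)=\partial_\sigma\rho\,|_{\sigma=0}$ is at our disposal, for example through $\rho=U+\mu\sigma$. A general isotropic medium may also depend on ${\rm tr}\,e^3$, but this has no effect on linear perturbations.

Variation of the metric gives $G_{\mu\nu}=T_{\mu\nu}$ with $T_{\mu\nu}=-\rho g_{\mu\nu}+2\,\partial\rho/\partial g^{\mu\nu}$. Hence $T_{\mu\nu}u^\nu=-\rho u_\mu$. A rescaling $B\to tB$ leaves $\sigma$ fixed and sends $\nu\to t^{3/2}\nu$, so $T^\mu{}_\mu=-4\rho+3D\rho$. With $p$ the mean pressure, every solution therefore satisfies
\be\label{curv}
\rho=G_{\mu\nu}u^\mu u^\nu,\qquad h=D\rho=\tfrac13\big(4G_{\mu\nu}u^\mu u^\nu-R\big).
\ee
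We impose the holographic relation $\rho_d=f(\rho,h)$ at each point, with these curvature scalars as its arguments. The matter has density $\rho_m=\rho-\rho_d$ and energy-momentum tensor $\rho_mu_\mu u_\nu$, and the rest of $T_{\mu\nu}$ belongs to the dark energy. So far this is only a definition of the two components. What has to be checked is that they exchange energy at the prescribed rate. Since $\rho_m$ is a function of $\nu$ and $\sigma$,
\be\label{balance}
\nabla_\mu(\rho_mu^\mu)=\Theta(\rho_m-D\rho_m)+\dot\sigma\,\partial_\sigma\rho_m
=\Theta\,\Pi(\rho_m,\rho_d)+O(\sigma,\dot\sigma),
\ee
where (\ref{source}) has been used at $\sigma=0$.

In Robertson-Walker spacetime $\phi^I=x^I$ gives $\nu=a^{-3}$, $\sigma=0$ and an isotropic stress. The Einstein equations reduce to (\ref{feq}), and the equations for $\phi^I$ follow from $\nabla^\mu T_{\mu\nu}=0$. About this background $\sigma$ is of second order. Thus \emph{in any realization the holographic relation holds at every point, and the prescribed energy exchange holds for the background and for all linear perturbations.} Cases in which the exchange law holds to all orders are given in section 3.

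We next examine the waves. The Einstein equations contain no second derivatives of $\phi^I$, and the equations for $\phi^I$ contain none of the metric. The characteristics of the medium may therefore be found in a local inertial frame, for any $k$. There we put $\phi^I=\lambda(x^I+\xi^I)$. To second order $\nu=\lambda^3[\det(1+\partial\xi)-\frac12\dot\xi^2]$, and the determinant is a constant plus a total derivative. Up to total derivatives $\sigma=\frac12|\nabla\xi_T|^2+\frac23(\nabla\!\cdot\xi)^2$, where $\xi_T$ is the transverse part of $\xi$. Using $\nu^2d^2U/d\nu^2=hc_a^2$ we obtain the quadratic Lagrangian
\be\label{speeds}
L_2=\frac h2\Big[\dot\xi^2-c_T^2|\nabla\xi_T|^2-c_L^2(\nabla\!\cdot\xi)^2\Big],\qquad
c_T^2=\frac\mu h,\quad c_L^2=c_a^2+\frac43c_T^2,
\ee
in agreement with \cite{carter,bucher}. We call the realization \emph{healthy} if at all epochs
\be\label{healthy}
h>0,\qquad 0<c_T^2\leq1,\qquad 0<c_L^2\leq1 .
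\ee
These conditions exclude ghosts, gradient instabilities and superluminal propagation. They force $c_a^2=c_L^2-\frac43c_T^2$ to lie strictly between $-4/3$ and $1$. Conversely, if $h>0$ and $c_a^2$ lies in that interval, the choice $\mu=\frac37(1-c_a^2)h$ gives $c_T^2=\frac37(1-c_a^2)$ and $c_L^2=\frac17(4+3c_a^2)$, both between $0$ and $1$. Hence \emph{for any cutoff, interaction and curvature, a history has a healthy realization if and only if}
\be\label{criterion}
h>0\qquad\mbox{and}\qquad-\tfrac43<c_a^2<1 .
\ee
The sign of $1+w_d$ does not appear in this criterion.

Conditions (\ref{healthy}) concern short wavelengths. To control long wavelengths as well we now include the metric perturbations, taking $k=0$ and using the standard linearized equations \cite{weinberg}. For scalar modes of wave number $K$ let
\[
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf{x}^2,\qquad \phi^I=x^I+\partial_I\xi .
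\]
Then $\delta\rho=h(3\Psi-K^2\xi)$, $\delta p=c_a^2\delta\rho$, and $u_i=\partial_iv$ with $v=-a^2\dot\xi$. The anisotropic stress is $2\mu(\partial_i\partial_j-\frac13\delta_{ij}\nabla^2)\xi$. The Einstein and Euler equations read
\begin{gather}
-\frac{2K^2}{a^2}\Psi=\delta\rho-3Hhv\equiv\rho\Delta,\qquad
\dot\Psi+H\Phi=-\frac{hv}{2},\qquad \Psi-\Phi=2a^2\mu\xi,\label{einstein}\\
\dot v-3Hc_a^2v+\Phi+\frac{\delta p}{h}-\frac43c_T^2K^2\xi=0,\label{euler}
\end{gather}
where $\Delta$ is the comoving density contrast. Introduce
\[
\zeta=-\frac{K^2\xi}{3},\qquad \cR=Hv-\Psi,\qquad \tilde K=\frac K{aH},\qquad \epsilon=1+q=\frac{3h}{2\rho},
\]
with $q$ the deceleration parameter, and let a prime denote $d/d\ln a$. The first and third of (\ref{einstein}) give
\be\label{delta}
\Delta=2\epsilon(\zeta-\cR),\qquad \tilde K^2\Psi=-\tfrac32\Delta,\qquad
\tilde K^2(\Psi-\Phi)=-12\epsilon c_T^2\zeta .
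\ee
The relation $v=-a^2\dot\xi$ gives $\zeta'=\frac13\tilde K^2(\cR+\Psi)$. The second of (\ref{einstein}) gives $\cR'=\dot v+\Phi$, which is supplied by (\ref{euler}). We arrive at a closed system, of the form found for an inflating solid in \cite{endlich}:
\be\label{system}
\zeta'=-\epsilon\zeta+\Big(\epsilon+\frac{\tilde K^2}3\Big)\cR,\qquad
\cR'=3c_a^2\cR-3c_L^2\zeta .
\ee

Suppose that the realization is healthy and that
\be\label{cold}
p\leq0,\qquad c_a^2\leq0,\qquad c_L=c_0=\mbox{constant},
\ee
and consider the positive quantity
\be
E=3c_0^2\zeta^2+\Big(\epsilon+\frac{\tilde K^2}3\Big)\cR^2 .
\ee
The cross terms cancel in its derivative. With $\epsilon'=3\epsilon(p/\rho-c_a^2)$ and $(\tilde K^2)'=2q\tilde K^2$ we find
\be
E'=-6\epsilon c_0^2\zeta^2+\Big[3\epsilon\Big(\frac p\rho+c_a^2\Big)+\frac{\tilde K^2}3\big(2q+6c_a^2\big)\Big]\cR^2 .
\ee
Only the term containing $q$ can be positive. Using also $\epsilon\leq3/2$ in (\ref{delta}),
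\be\label{bound}
E'\leq\max(2q,0)\,E,\qquad |\Delta|\leq\Big(\frac{\sqrt3}{c_0}+\sqrt6\Big)\sqrt E .
\ee
Therefore \emph{at every wavelength $a^2H^2E$ cannot increase during deceleration, and $E$ cannot increase during acceleration.} By (\ref{delta}) the same quantity bounds $\tilde K^2(\Phi+\Psi)$, which measures the Weyl curvature in units of $H^2$. No bound is claimed for the potentials themselves as $\tilde K\to0$.

This bound leaves room for structure to form when $c_0$ is small. In the limit $c_0\to0$ the system (\ref{system}) integrates to
\be\label{growth}
\cR=\frac{C}{a^3h},\qquad \zeta=CH\int\Big(\epsilon+\frac{\tilde K^2}3\Big)\frac{da}{a^4hH},
\ee
with $C$ a constant. Well inside the horizon $\delta\nu/\nu\simeq3\zeta\propto H\int da/(a^6H^3h)$. For constant $a^3h$ this is the usual growth factor \cite{heath}, proportional to $a$ in a matter era.

For vector modes take $g_{0i}=a^2S_i$ and $\phi^I=x^I+\xi^I$, with $S_i$ and $\xi^I$ transverse. Then $u_i=a^2(S_i-\dot\xi_i)$, the momentum constraint is $K^2S_i=-2hu_i$, and the Euler equation is $d(a^3hu_i)/dt=a^3\mu K^2\xi_i$. For tensor modes $g_{ij}=a^2(\delta_{ij}+y_{ij})$, and the anisotropic stress is $-\mu y_{ij}$. In both cases the amplitude $y$ obeys $d(\cM\dot y)/dt+\cV y=0$, with
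\begin{align*}
\mbox{vector:}&\quad \cM=\Big(\frac1{a^5h}+\frac2{a^3K^2}\Big)^{-1},& \cV&=a^3\mu K^2,\\
\mbox{tensor:}&\quad \cM=a^3,& \cV&=aK^2+2a^3\mu .
\end{align*}
The squared amplitude $\cA=y^2+\cM\dot y^2/\cV$ satisfies $\cA'=-(\ln\cM\cV)'\,\cM\dot y^2/\cV$. Since $(a^3h)'=-3c_a^2a^3h\geq0$, both functions $\cM$ increase. Hence for all $K$
\be\label{vt}
\cA'\leq\max\big(-(\ln a^3\mu)',\,0\big)\,\cA .
\ee
In particular \emph{vector and tensor amplitudes never grow if $a^3\mu$ does not decrease.}

\section{The Granda--Oliveros dark energy interacting with matter}
Let $\beta>0$ and put
\[
b=\frac{3\beta}{2},\qquad \gamma_0=\frac{\alpha-1}{b}.
\]
The choice $f=\alpha\rho-bh$ gives, by (\ref{curv}),
\be\label{GO}
\rho_d=(\alpha-2\beta)\,G_{\mu\nu}u^\mu u^\nu+\frac\beta2R .
\ee
In Robertson-Walker spacetime this equals $3[\alpha H^2+\beta\dot H+(\alpha-\beta)k/a^2]$. For $k=0$ it is the density of \cite{granda,somsil}. For $k\neq0$ we adopt it as the definition of the model, so that $\alpha=2\beta$ still gives the Ricci scalar. It follows that
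\be\label{h}
bh=(\alpha-1)\rho+\rho_m,\qquad b(1+w_d)=\alpha-1+(\alpha-b)\,r,
\ee
where $r=\rho_m/\rho_d$. The second relation is known \cite{chimento,delcampo}. It shows that $w_d\geq-1$ for all positive $r$ exactly when $\alpha\geq\max(1,b)$, and so accounts for the finding of \cite{somsil} for any $Q$.

Acceleration requires $h<\frac23\rho$. With $\rho_m>0$, the first relation shows that this is possible only if
\be\label{acc}
\gamma_0<\tfrac23,
\ee
which we assume. Applying $D$ to the same relation and using (\ref{source}) gives two equivalent expressions,
\be\label{ca}
c_a^2=\gamma_0-1+\eta,\qquad\mbox{with}\quad \eta=\frac{\rho_m-\Pi}{\rho_m+(\alpha-1)\rho},
\ee
\be\label{Dp}
Dp=hc_a^2=\gamma_0\,p-\frac\Pi b .
\ee

Equation (\ref{Dp}) shows why rigidity is needed. Let $\alpha\geq1$, $\rho_m>0$, $Q\geq0$ and $p<0$. Then $c_a^2<0$ unless $\alpha=1$ and $Q=0$. A medium with $\mu=0$ has $c_L^2=c_a^2$, so its perturbations grow at a rate proportional to $K$. For RDE the one exception is the non-interacting model with $\beta=1/2$, which is also the configuration singled out in \cite{delcampo}.

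Now allow rigidity, with $\alpha\geq1$ and $\rho_m>0$. Then $bh\geq\rho_m>0$. If $-\frac13\rho_m\leq\Pi<\frac43\rho_m$, we have $-\frac13<\eta\leq\frac43$. Together with $0\leq\gamma_0<\frac23$ this gives $-\frac43<c_a^2<1$, so the criterion (\ref{criterion}) is met.

For $\alpha<1$ the criterion fails already at $Q=0$. In that case (\ref{source}) and (\ref{Dp}) give $\rho_m\propto a^{-3}$ and $p\propto a^{-3\gamma_0}$ with $\gamma_0<0$, while (\ref{h}) gives
\[
(1-\gamma_0)\rho=\frac{\rho_m}{b}-p,\qquad (1-\gamma_0)h=\frac{\rho_m}{b}-\gamma_0p .
\]
If the Universe accelerates at any epoch, then $p<0$ and $p/\rho$ decreases with $a$. The acceleration therefore continues, $a$ grows without limit, and $h\to-\infty$. This violates the null energy condition, whatever field theory is used for the dark sector. We have proved our main result.

\begin{quote}
\emph{Let $\beta>0$ and $\gamma_0<2/3$, and let the curvature be arbitrary. Every history with $\rho_m>0$ and}
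\be\label{window}
-H\rho_m\leq Q<4H\rho_m
\ee
\emph{has a healthy realization, whatever the functional form of $Q$, if and only if $\alpha\geq1$.}
\end{quote}

More can be said when $\alpha\geq1$ and
\be\label{mild}
0\leq Q<3H\rho_m,
\ee
that is, when no energy leaves the matter and the matter density still falls with time. Then $0<\eta\leq1$, and two realizations are of interest. The first is
\be\label{exact}
\rho=U\big(\nu e^{\kappa\sigma}\big),\qquad\kappa=\tfrac34(1-\gamma_0).
\ee
Here $\mu=\kappa h$, so $c_T^2=\kappa$ lies between $1/4$ and $3/4$, and (\ref{ca}) gives $c_L^2=\eta$. The realization is healthy, and the constant $\kappa$ is the same for all interactions. Moreover $\rho$, $h$, $\rho_m$ and $\rho_d$ depend only on $\nu e^{\kappa\sigma}$. Define a local Hubble rate by $3\cH=\Theta-\kappa\dot\sigma$, which is minus the logarithmic derivative of that variable. Equation (\ref{source}) then gives
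\be
\dot\rho_m+3\cH\rho_m=3\cH\Pi,\qquad \dot\rho_d+3\cH(\rho_d+p)=-3\cH\Pi .
\ee
So \emph{for the action (\ref{exact}) the balance laws (\ref{cons}), with $H$ replaced by $\cH$, hold exactly along every world line of every solution.}

The sound speed of (\ref{exact}) is generally too large for the matter to cluster. The second realization has no such defect. For any $0<c_0^2\leq1/3$ take
\be\label{coldaction}
\rho=U+\frac34\Big(c_0^2h-\gamma_0p+\frac\Pi b\Big)\sigma,
\ee
where the bracket is evaluated on the history as a function of $\nu$. By (\ref{Dp}) it has $c_L=c_0$ and $c_T^2=\frac34(c_0^2-c_a^2)$. As long as $p\leq0$, equations (\ref{ca}) and (\ref{Dp}) give $-1<c_a^2\leq0$, so $0<c_T^2<1$. The condition on $p$ is mild. Equation (\ref{Dp}) gives $(a^{3\gamma_0}p)'=3a^{3\gamma_0}\Pi/b\geq0$, so $p<0$ at all times up to any epoch of acceleration. Hence \emph{for $\alpha\geq1$ and every interaction obeying (\ref{mild}), the action (\ref{coldaction}) is healthy while $p\leq0$, its sound speed is as small as we please, and in flat space its perturbations obey (\ref{bound}) and (\ref{vt}).}

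For the interaction $Q=H(m\rho_m+n\rho_d)$ of \cite{somsil} the restriction (\ref{window}) can be dropped. Equation (\ref{source}) is then linear, and $U=\nu^\gamma$ solves it when
\be\label{P}
P(\gamma)\equiv\Big(\gamma-1+\frac m3\Big)(1-\alpha+b\gamma)+\frac n3(\alpha-b\gamma)=0 .
\ee
Consider a history with $\rho>0$ for all $a$ and with $p/\rho$ not constant. Complex roots would make $U$ change sign, and so would a double root with its logarithmic solution. Therefore
\be\label{U}
U=M_+\nu^{\gamma_+}+M_-\nu^{\gamma_-},\qquad M_\pm>0,\quad\gamma_-<\gamma_+ .
\ee
We assume that the early Universe decelerates and is softer than stiff matter, so that $2/3<\gamma_+<2$. If $\gamma_-<0$, then $h=DU$ is negative at late times. If $\gamma_-\geq0$, then $h>0$, and $1+c_a^2$ is the mean of $\gamma_\pm$ with weights $\gamma_\pm M_\pm\nu^{\gamma_\pm}$, so (\ref{criterion}) holds. Since $b\gamma_+\gamma_-=P(0)$, \emph{such a history has a realization that is healthy at all epochs if and only if}
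\be\label{linear}
(3-m+n)\,\alpha\geq3-m .
\ee
If in addition $\gamma_+\leq1$, then $p\leq0$ and $-1<c_a^2\leq0$. The choice (\ref{coldaction}) is again healthy, even for $\alpha<1$, and takes the form
\be\label{linaction}
\rho=\sum_\pm M_\pm\nu^{\gamma_\pm}\Big[1+\tfrac34\gamma_\pm\big(1+c_0^2-\gamma_\pm\big)\sigma\Big].
\ee
It satisfies (\ref{cold}), and $a^3\mu$ does not decrease. For $\gamma_-<2/3$ the Universe makes a single transition to permanent acceleration. In flat space, after this transition, neither $E$ nor $\cA$ can increase at any wavelength.

\subsection{\small Holographic Ricci dark energy}
For $\alpha=2\beta$ equation (\ref{GO}) is $\rho_d=\beta R/2$, and (\ref{acc}) is $\beta<1$. The main result says that RDE has a healthy realization for all interactions obeying (\ref{window}) if and only if $\beta\geq1/2$. The range found in \cite{somsil} to avoid the phantom regime is thus exactly the range in which the model can be made stable and causal irrespective of the interaction.

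For a given linear interaction with $3-m+n>0$, condition (\ref{linear}) becomes
\be\label{ricci}
\beta\geq\frac{3-m}{2(3-m+n)} .
\ee
This is the boundary of the big rip region found in \cite{bouhmadi}. Our result is that no further condition is needed for stability. The three fits of Fu et al.\ \cite{fu}, as quoted in \cite{somsil}, have $\beta=0.442$, $0.433$ and $0.437$. The corresponding thresholds are $0.475$, $0.5$ and $0.49$, so none of these fits remains healthy into the distant future.

For $n>0$ the bound (\ref{ricci}) lies below $1/2$, and a phantom crossing becomes compatible with stability. Take $\beta=4/9$, $m=0$ and $n=3/8$. The roots of (\ref{P}) are $\gamma_+=23/24$ and $\gamma_-=0$, and
\[
\rho_m=\tfrac34M_+\nu^{23/24}+\tfrac19M_-,\qquad
\rho_d=\tfrac14M_+\nu^{23/24}+\tfrac89M_- .
\]
The ratio $r$ falls from $3$ to $1/8$. By (\ref{h}), $w_d$ falls from $-1/6$ to $-9/8$ and crosses $-1$ at $r=1/2$. Yet the action (\ref{linaction}) has the constant speeds $c_L^2=c_0^2$ and $c_T^2=\frac34c_0^2+\frac1{32}$, and all the bounds of section 2 hold through the crossing. A slightly larger $n$ makes (\ref{ricci}) strict and preserves these properties, apart from the constancy of $c_T$. Stable crossings therefore occur on an open set of parameters. The instability at the crossing found in \cite{delcampo,herrera} belongs to the adiabatic perfect fluid description used there, and is not forced by the holographic density.

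The original model of \cite{gao}, with $Q=0$, has a particularly simple action. For $1/2<\beta<1$ let
\be\label{simple}
\rho=M_+\nu+F(X),\qquad F=M_-\Big(\frac X3\Big)^{2-1/\beta},\qquad X={\rm tr}B,
\ee
with $M_\pm>0$. Since $X=\nu^{2/3}(3+2\sigma)$, equation (\ref{curv}) gives $R=4\rho-3D\rho=M_+\nu+2F/\beta$. Hence on every solution, with no assumption of symmetry or smallness,
\be
\rho_d=\frac\beta2R,\qquad\rho_m=\Big(1-\frac\beta2\Big)M_+\nu,\qquad\nabla_\mu(\rho_mu^\mu)=0 .
\ee
In this form the condition $\beta>1/2$ says that the exponent in (\ref{simple}) is positive, so that $F$ gives a kinetic term of the correct sign.

This action can also be tested at finite strain. In the local rest frame, along the principal axes of $B$, put $\phi^I=\lambda_Ix^I+\chi^I$ with no sum on $I$, so that $X=\sum_I\lambda_I^2$ before the perturbation. Up to total derivatives,
\be
L_2=\sum_I\Big(F_X+\frac{M_+\nu}{2\lambda_I^2}\Big)(\dot\chi^I)^2-F_X|\nabla\chi|^2-2F_{XX}\Big(\sum_I\lambda_I\partial_I\chi^I\Big)^2 .
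\ee
For a wave in the unit direction $\hat K$ let $\ell_I=\lambda_I\hat K_I$. The gradient matrix has the eigenvalues
\[
F_X,\qquad F_X,\qquad F_X\Big[1-\frac{2(1-\beta)}{\beta}\,\frac{|\ell|^2}{X}\Big].
\]
None of them exceeds $F_X>0$, while every eigenvalue of the kinetic matrix does. All squared speeds are therefore below unity. They are all positive when
\be
\max_I\lambda_I^2<\frac{\beta}{2(1-\beta)}\,X .
\ee
This holds whenever no eigenvalue of $B$ exceeds the sum of the other two. For $\beta\geq2/3$ it holds at every strain.

\subsection{\small The varying $\Lambda$ model}
For $\alpha=1$ and $\beta=2/3$ we have $w_d=-1$, $h=\rho_m$ and $c_a^2=-Q/(3H\rho_m)$. Without rigidity any decay of the vacuum into matter is unstable. By (\ref{criterion}), \emph{a healthy realization exists if and only if}
\be
\rho_m>0,\qquad -3H\rho_m<Q<4H\rho_m .
\ee
A vanishing sound speed can also be obtained by other means, for instance by letting the perturbation of $Q$ adjust so that the matter moves on geodesics \cite{silent}. In the present construction $Q$ keeps its prescribed form $\Theta\Pi$ at linear order.

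For linear interactions (\ref{linear}) reduces to $n\geq0$. Of the range $-1.55<n<0.362$ allowed in \cite{somsil} for $Q=nH\rho_d$, exactly the non-negative part is healthy at all epochs. In the rest $\rho_m$ eventually turns negative, a known defect of linear interactions \cite{figueruelo}. The interaction $Q=mH\rho_m$, preferred in \cite{somsil} on account of the coincidence problem, is healthy throughout the range $0<m<0.428$ given there. Its action follows from (\ref{linaction}):
\be
\rho=M_-+M_+\nu^{1-m/3}\Big[1+\tfrac14\Big(1-\frac m3\Big)(m+3c_0^2)\,\sigma\Big],\qquad c_T^2=\frac{m+3c_0^2}{4}.
\ee
The strength of the interaction thus fixes the least speed of the shear waves, $c_T^2>m/4$.

\section{Conclusions}
We have given covariant actions for holographic dark energy with a local cutoff and an arbitrary interaction. The holographic relation holds at every point, and the prescribed energy exchange holds at least through linear order. An action of this kind can be free of ghosts, gradient instabilities and superluminal waves exactly when $\rho+p>0$ and $-4/3<\dot p/\dot\rho<1$.

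For the Granda--Oliveros density these conditions hold for all interactions with $-H\rho_m\leq Q<4H\rho_m$ if and only if $\alpha\geq1$. The RDE condition $\beta\geq1/2$ of \cite{somsil} concerned the equation of state of a flat background with linear interactions. It is now also the sharp condition for a stable and causal field theory, for nonlinear interactions and any curvature. For linear interactions the exact range is (\ref{linear}), and it contains RDE models that cross the phantom divide. In flat space the perturbations of the actions (\ref{coldaction}) and (\ref{linaction}) are controlled at all wavelengths.

These results have limits. The two components share one four-velocity, so they exchange momentum even when $Q=0$. As in \cite{somsil}, baryons and radiation are not treated as separate components. For $k\neq0$ we have established only the short wavelength conditions, and we have not addressed nonlinear collapse or shell crossing. Finally, stability does not imply agreement with observation, and no fit to data has been made. The system (\ref{system}) and the gravitational slip in (\ref{delta}) are the starting point for such a test.

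\end{document}
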